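\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\sd}{\mathbin{\triangle}}

\title[The Erd\H{o}s-Gy\'arf\'as function $f(n,p,p-1)$]{The Erd\H{o}s-Gy\'arf\'as function $f(n,p,p-1)$ --- logarithmically many scales suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which any $p$ vertices span at least $q$ colors. The largest $q$ for which this function is subpolynomial is $p-1$: Conlon, Fox, Lee and Sudakov proved that $\log f(n,p,p-1)\le(\log n)^{1-1/(p-2)+o(1)}$. We obtain the exponent $1-1/h$ for all $p\le 2h^{h-1}$, so that $1/(p-2)$ is replaced by $(1+o(1))\log\log p/\log p$. The same construction gives every $p$-clique a color that appears an odd number of times, with exponent $1-1/\lfloor\log_2p\rfloor$ in place of the previous $1-1/p$. Both proofs are short inductions that use all the scales of a multiscale coloring at once.
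\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Shelah~\cite{E75} proposed a refinement of Ramsey's problem in which every small clique is asked to carry many colors, and not merely two.

\begin{definition}
Let $p\ge3$ and $2\le q\le\binom p2$. An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors. We write $f(n,p,q)$ for the least number of colors in such a coloring.
\end{definition}

\noindent
Throughout, $p$ and $q$ are fixed, $n$ is large, and logarithms are to base $2$. Erd\H{o}s and Gy\'arf\'as~\cite{EG97} located the values of $q$ at which $f(n,p,q)$ first becomes linear and first becomes quadratic in $n$. At the linear threshold very precise results are now available. For example, Bennett, Cushman, Dudek and Pra\l{}at~\cite{BCDP} showed that $f(n,4,5)=\frac56n+o(n)$; see also~\cite{JM}.

We study the earliest transition, from subpolynomial to polynomial growth, where the known estimates are much coarser. Erd\H{o}s and Gy\'arf\'as proved that $f(n,p,p)$ is polynomial in $n$ and asked whether $f(n,p,p-1)$ is. Mubayi~\cite{M98} answered this for $p=4$. His construction, together with a lower bound of Fox and Sudakov~\cite{FS}, gives
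\[
\Omega(\log n)=f(n,4,3)\le2^{O(\sqrt{\log n})}.
\]
Eichhorn and Mubayi~\cite{EM} obtained the same upper bound for $f(n,5,4)$. The general case was settled by Conlon, Fox, Lee and Sudakov~\cite{CFLS}, who proved that for every $p\ge4$,
\begin{equation}\label{eqn:CFLS}
f(n,p,p-1)\le2^{16p(\log n)^{1-1/(p-2)}\log\log n}.
\end{equation}
As far as we know, this is the best published bound for general $p$.

The coloring behind~\eqref{eqn:CFLS} compares two binary strings at several scales. With $h$ scales it has exponent $1-1/h$, and the analysis in~\cite{CFLS} spends one scale for each additional vertex of the clique. Our main theorem shows that $h$ scales can handle superexponentially many vertices.

\begin{theorem}\label{thm:main}
Let $h\ge2$ and $3\le p\le2h^{h-1}$. Then for all sufficiently large $n$,
\[
f(n,p,p-1)\le2^{2(\log n)^{1-1/h}\log\log n}.
\]
\end{theorem}

\noindent
The least admissible $h$ is $(1+o(1))\log p/\log\log p$ as $p\to\infty$. The resulting exponent is smaller than the one in~\eqref{eqn:CFLS} for every $p\ge6$. Here are some values.
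\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
p&18&128&1250&15552\\ \hline
\text{exponent in~\eqref{eqn:CFLS}}&15/16&125/126&1247/1248&15549/15550\\
\text{exponent in Theorem~\ref{thm:main}}&2/3&3/4&4/5&5/6
\end{array}
\]
The proof also shows that every $p$-clique with exactly $p-1$ colors is colored according to a binary tree (see Definition~\ref{def:leftover}). Thus it recovers a structure theorem of Cameron and Heath~\cite{CH}, with the smaller number of colors.

Our method applies as well to a variant introduced by Alon~\cite{A} in his work on graph codes. Let $g(n,p)$ be the least number of colors in an edge-coloring of $K_n$ such that in every $p$-clique some color appears on an odd number of edges. Subpolynomial bounds were found for $p=4$~\cite{CH}, for $p=5$~\cite{BHZ,GXZ}, for $p=8$~\cite{Y}, and for $p=9,12$~\cite{LYY}. Very recently, Zhang~\cite{Z} proved that $\log g(n,p)=O\big((\log n)^{1-1/p}\big)$ for every $p\ge4$. Here too the dependence on $p$ can be improved exponentially.

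\begin{theorem}\label{thm:odd}
Let $p\ge4$. Then for all sufficiently large $n$,
\[
g(n,p)\le2^{2(\log n)^{1-1/\lfloor\log p\rfloor}\log\log n}.
\]
\end{theorem}

\noindent
For $p=4,5$ and $p=8$ this gives the known exponents $1/2$ and $2/3$, with an extra factor of $\log\log n$.

These results fall short of determining the growth of either function. We prove no new lower bound, and we do not decide whether a single exponent less than $1$ works for all $p$. We do show that the coloring used here cannot provide such an exponent.

\subsection{Proof overview}

The vertices are binary strings, whose positions are divided into nested blocks of $h$ different sizes. In every block, the color of a pair records the first position where the two strings differ, together with a short stretch of the common text before it. This is a pared-down form of the coloring of Conlon, Fox, Lee and Sudakov~\cite{CFLS}, which in turn extends Mubayi's~\cite{M98}. We also record which of the two strings has the $0$; signs of this kind were used in~\cite{M04,BHZ,Y,Z}.

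As in~\cite{CFLS}, we argue by induction on the length of the strings. Revealing one more position splits some strings in two, and each split must be paid for by a new color. The argument of~\cite{CFLS} uses the pigeonhole principle to find a single scale that pays for all the splits, and this is why it needs about $p$ scales. The new idea here is to collect payments from every scale. The strings that split form the leaves of a tree of depth $h$, and we apply the induction hypothesis to the set of leaves below each node. If the total payment falls short, then this tree must branch heavily at all $h$ scales. For Theorem~\ref{thm:odd} we find two branches at every step. For Theorem~\ref{thm:main} the signs provide a spare factor of two, and using it up takes about $h$ branches per step.

\subsection{Tools}

The proofs are self-contained. The only estimate we need is the following.

\begin{fact}\label{fact:amgm}
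Let $h\ge2$, and let $t_1,\dots,t_{h-1}\in[0,1]$ have product greater than $h^{-(h-1)}$. Then $\prod_j(1-t_j)<1/2$.
\end{fact}

\begin{proof}
By the AM--GM inequality, the average $t$ of the $t_j$ exceeds $1/h$. Using AM--GM again, and then Bernoulli's inequality, we get
\[
\prod_j(1-t_j)\le(1-t)^{h-1}<\Big(1+\frac1{h-1}\Big)^{-(h-1)}\le\frac12.\qedhere
\]
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:coloring} motivates and defines the coloring and counts its colors. Section~\ref{sec:tree} describes the effect of revealing one position. We prove Theorem~\ref{thm:main} in Section~\ref{sec:count} and Theorem~\ref{thm:odd} in Section~\ref{sec:odd}. Section~\ref{sec:limits} exhibits sets on which the coloring fails.

\section{The coloring}\label{sec:coloring}

We begin with the reason that $p-1$ is the limit for subpolynomial colorings. The proof shows which cliques will be tight for us.

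\begin{theorem}[\cite{EG97}]
For $p\ge3$ we have $f(n,p,p)\ge n^{1/(p-2)}-1$.
\end{theorem}

\begin{proof}
Consider a coloring with $k$ colors, where $n>(k+1)^{p-2}$, and let $V_1$ be the vertex set. For $j=1,\dots,p-2$, pick $v_j\in V_j$ and let $V_{j+1}$ be a largest subset of $V_j\setminus\{v_j\}$ joined to $v_j$ in a single color. By induction $|V_j|>(k+1)^{p-1-j}$, so $V_{p-1}$ contains two vertices. Together with $v_1,\dots,v_{p-2}$ they span at most $p-1$ colors.
\end{proof}

If the $p-1$ colors in this proof are distinct, then the clique has the following form. The name comes from~\cite{CH}.

\begin{definition}\label{def:leftover}
A set $S$ of vertices is \emph{leftover} if it is the set of leaves of a rooted binary tree such that two edges in $S$ have the same color if and only if their pairs of endpoints have the same lowest common ancestor.
\end{definition}

A leftover set spans exactly $|S|-1$ colors, so our count of colors must be exact. A model for such a count is the following induction, in the spirit of the Marica--Sch\"onheim inequality~\cite{MS}. For a nonempty $S\subseteq\{0,1\}^i$, let $S-S$ be the set of difference vectors $x-y\in\{-1,0,1\}^i$ with $x,y\in S$. Let $S'$ be the set of strings obtained by deleting the last position, and let $C\subseteq S'$ consist of those with both extensions in $S$. Each member of $S'-S'$ extends to a member of $S-S$, and each member of $C-C$ extends in three ways. Hence
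\begin{equation}\label{eqn:model}
|S-S|\ge|S'-S'|+2|C-C|.
\end{equation}
As $|S|=|S'|+|C|$, this gives $|S-S|\ge2|S|-1$ by induction. Notice the room to spare: we need only $|C-C|\ge|C|$, while the induction supplies about twice as much. Difference vectors are far too numerous to serve as colors. We will keep only a little of the information in them, and the spare factor will absorb the loss.

\subsection{Definition of the coloring}

Fix integers $h,\beta\ge2$ and put $m=\beta^h$. For $0\le d\le h$, divide $[m]$ into consecutive intervals of length $\beta^d$, called \emph{$d$-blocks}. For $i\in[m]$, let $W_d(i)$ be the set of positions that come before $i$ in the $d$-block containing $i$. Thus
\[
\emptyset=W_0(i)\subseteq W_1(i)\subseteq\dots\subseteq W_h(i)=[i-1].
\]
All strings below are binary and have length at most $m$. We write $x|_W$ for the restriction of $x$ to the positions in $W$, and $<$ for the lexicographic order.

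\begin{definition}\label{def:signature}
Let $x,y$ be strings of the same length, and let $i$ be a position with $x_i\ne y_i$. The \emph{level} of $i$ is the largest $d\in\{0,\dots,h\}$ such that $x$ and $y$ agree on $W_d(i)$. If $d\ge1$, then the ordered pair $(x,y)$ has the \emph{record}
\[
\big(i,\ x_i,\ d,\ x|_{W_{d-1}(i)}\big)
\]
at position $i$. No other positions have records. The \emph{signature} $\chi(x,y)$ is the set of all records of $(x,y)$. The \emph{color} of an edge $\{x,y\}$ with $x<y$ is $\chi(x,y)$.
\end{definition}

In particular $\chi(x,x)=\emptyset$. For a set $R$ of ordered pairs, $\chi(R)$ denotes the set of their signatures. For a set $S$ of strings of the same length we put
\[
\kappa(S)=|\chi(S\times S)|.
\]

\begin{claim}\label{claim:basic}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{basic:prefix} Deleting the last position of $x$ and $y$ deletes the record at that position, if there is one, and leaves the rest of $\chi(x,y)$ unchanged.
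\item\label{basic:flip} The signature $\chi(x,y)$ determines whether $x<y$, $x=y$ or $x>y$, and it determines $\chi(y,x)$.
\item\label{basic:count} A nonempty set $S$ spans exactly $(\kappa(S)-1)/2$ colors.
\end{enumerate}
\end{claim}

\begin{proof}
The record at position $i$ depends only on the first $i$ positions, which gives~\ref{basic:prefix}. If $x\ne y$, then the first position where they differ has level $h$. It carries the earliest record, whose second entry is $0$ exactly when $x<y$. Exchanging $x$ and $y$ flips the second entry of every record and changes nothing else. This gives~\ref{basic:flip}. It follows that $\chi(S\times S)$ is the disjoint union of $\{\emptyset\}$, the set of colors in $S$, and the set of their flips, which gives~\ref{basic:count}.
\end{proof}

\subsection{The number of colors}

\begin{claim}\label{claim:number}
Fix $h\ge2$, let $n$ be sufficiently large, and put $\beta=\lceil(\log n)^{1/h}\rceil$. Then $2^m\ge n$, and the coloring of the complete graph on $\{0,1\}^m$ uses at most $2^{2(\log n)^{1-1/h}\log\log n}$ colors.
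\end{claim}

\begin{proof}
Clearly $m\ge\log n$. A position $i$ has level at least $d$ exactly when it is the first position of its $d$-block at which $x$ and $y$ differ. Hence $\chi(x,y)$ is determined by the following data for each $d\in[h]$ and each $d$-block. Either we state that $x$ and $y$ agree on the block, or we give the $(d-1)$-block containing the first difference $i$ together with the string $x|_{W_{d-1}(i)\cup\{i\}}$. This string is nonempty and has length at most $\beta^{d-1}$, so each $d$-block allows at most $\beta\cdot2^{\beta^{d-1}+1}$ possibilities. Since there are $\beta^{h-d}$ such blocks, the logarithm of the number of colors is at most
\[
\sum_{d=1}^h\beta^{h-d}\big(\beta^{d-1}+1+\log\beta\big)\le\beta^{h-1}(h+2+2\log\beta)=\Big(\frac2h+o(1)\Big)(\log n)^{1-1/h}\log\log n.\qedhere
\]
\end{proof}

\section{The tree of classes}\label{sec:tree}

Fix a position $i\in[m]$ and a nonempty set $C$ of strings of length $i-1$. We describe what happens to the signatures in $C$ when position $i$ is revealed. For a bit $a$ we write $\bar a=1-a$, and $xa$ is the string $x$ followed by $a$.

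\begin{definition}
For $0\le d\le h$, partition $C$ according to the restriction to $W_d(i)$. The parts are the \emph{classes of depth $d$}. A class of depth $d<h$ is \emph{internal}, and its \emph{children} are the classes of depth $d+1$ that it contains.
\end{definition}

Classes of different depths are regarded as distinct, even when they are equal as sets. The classes form a rooted tree. The root is $C$, and the leaves are the classes of depth $h$, which are singletons.

For a class $X$, let $E(X)$ be the set of ordered pairs $(x,y)$ for which $X$ is the deepest class containing both $x$ and $y$. Thus $E(X)=\{(x,x)\}$ for a leaf $X=\{x\}$, while for an internal class $E(X)$ consists of the pairs from different children. For an internal class $Y$, put
\[
F(Y)=\bigsqcup_{X\text{ a child of }Y}E(X).
\]
Let $\mathcal I(X)$ be the set of internal classes in the subtree rooted at $X$, including $X$ itself if it is internal. Every pair in $X\times X$ lies in $E(Z)$ for exactly one class $Z$ of this subtree. Therefore
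\begin{equation}\label{eqn:partition}
X\times X=E(X)\sqcup\bigsqcup_{Y\in\mathcal I(X)}F(Y).
\end{equation}
For an internal class $Y$ of depth $d$ and a bit $a$, let $\rho(Y,a)=(i,a,d+1,w)$, where $w$ is the common restriction of the members of $Y$ to $W_d(i)$. Different pairs $(Y,a)$ give different records $\rho(Y,a)$.

\begin{claim}\label{claim:step}
Let $x,y\in C$ and $a\in\{0,1\}$. Then $\chi(xa,ya)=\chi(x,y)$, and
\[
\chi(xa,y\bar a)=
\begin{cases}
\chi(x,y)&\text{if }(x,y)\in E(C),\\
\chi(x,y)\cup\{\rho(Y,a)\}&\text{if }(x,y)\in F(Y).
\end{cases}
\]
\end{claim}

\begin{proof}
By Claim~\ref{claim:basic}\ref{basic:prefix} we need only find the record at position $i$. The pair $(xa,ya)$ has none. For $(xa,y\bar a)$, the level of $i$ is the depth of the deepest class containing $x$ and $y$. This depth is $0$ if $(x,y)\in E(C)$, and it is $d+1$ if $(x,y)\in F(Y)$ for a class $Y$ of depth $d$.
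\end{proof}

The record therefore identifies the parent of the deepest common class, but not that class itself. Siblings can be confused with each other, and the proofs below measure how much this costs.

\section{Counting the colors on a clique}\label{sec:count}

For a class $X$, define
\[
\Lambda(X)=\sum_{Y\in\mathcal I(X)}|\chi(F(Y))|.
\]
The quantity $\Lambda(C)$ will play the role of $|C-C|$ in~\eqref{eqn:model}. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:tree}
Suppose that $|C|\le h^{h-1}$ and that $\kappa(X)\ge2|X|-1$ for every nonempty $X\subseteq C$. Then $\Lambda(C)\ge|C|$, with equality only if every class of depth $1$ is a singleton.
\end{lemma}

\begin{proof}
For an internal class $X$, let $e(X)=|X|-\Lambda(X)$. We first note two cases in which this is known exactly.
\begin{enumerate}[label=(\alph*)]
\item\label{tree:bottom} If $X$ has depth $h-1$, then $e(X)=|X|-1$. Indeed, $F(X)$ consists of the pairs $(x,x)$ with $x\in X$, so $\Lambda(X)=1$.
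\item\label{tree:single} If $X$ is a singleton, or if $X$ has depth at most $h-2$ and all its children are singletons, then $e(X)=0$. Indeed, $\mathcal I(X)$ contains $|X|$ classes of depth $h-1$, each contributing $1$ to $\Lambda(X)$, and $F(Y)=\emptyset$ for its other members $Y$.
\end{enumerate}

Now let $Y$ have depth at most $h-2$, and let $X$ be a child of $Y$. By~\eqref{eqn:partition} we have $\kappa(X)\le|\chi(E(X))|+\Lambda(X)$. Since $E(X)\subseteq F(Y)$, this gives
\[
|\chi(F(Y))|+\Lambda(X)\ge\kappa(X)\ge2|X|-1.
\]
Hence $\Lambda(Y)\ge2|X|-1+\sum_{X'\ne X}\Lambda(X')$, where $X'$ runs over the other children of $Y$. Equivalently,
\begin{equation}\label{eqn:deficit}
e(Y)+|X|-1\le\sum_{X'\ne X}e(X').
\end{equation}

If every child of $C$ is a singleton, then $e(C)=0$ by~\ref{tree:single}. So suppose that some child of $C$ is not a singleton, and assume for a contradiction that $e(C)\ge0$. For an internal class $X$ with $|X|\ge2$, put $\theta(X)=e(X)/(|X|-1)$.

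We walk down the tree, starting at $C$. Suppose that we are at a class $Y$ of depth at most $h-2$ which has $e(Y)\ge0$ and has a child that is not a singleton. Let $X$ be a largest child of $Y$. The left side of~\eqref{eqn:deficit} is positive, so $e(X')>0$ for some other child $X'$. By~\ref{tree:single}, such a child is not a singleton. Among these children choose $Y'$ with the largest value of $\theta$. Then $e(X')\le\theta(Y')(|X'|-1)$ for every child $X'\ne X$, and~\eqref{eqn:deficit} yields
\[
e(Y)+|X|-1\le\theta(Y')\big(|Y|-|X|\big).
\]
Add $|Y|-|X|$ to both sides, divide by $|Y|-1$, and use $|X|\ge|Y'|$. We obtain
\begin{equation}\label{eqn:descent}
1+\theta(Y)\le\big(1+\theta(Y')\big)\Big(1-\frac{|Y'|-1}{|Y|-1}\Big).
\end{equation}
If $Y'$ has depth at most $h-2$, then $e(Y')>0$ and~\ref{tree:single} show that it has a child that is not a singleton. Thus the walk can continue from $Y'$.

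In this way we find classes $C=Y_0,Y_1,\dots,Y_{h-1}$, where $Y_j$ has depth $j$ and at least two elements. Put $t_j=(|Y_j|-1)/(|Y_{j-1}|-1)$. Then
\[
\prod_{j=1}^{h-1}t_j\ge\frac1{|C|-1}>h^{-(h-1)}.
\]
By~\ref{tree:bottom} we have $\theta(Y_{h-1})=1$. Hence~\eqref{eqn:descent} and Fact~\ref{fact:amgm} give
\[
1\le1+\theta(C)\le2\prod_{j=1}^{h-1}(1-t_j)<1,
\]
a contradiction. Therefore $e(C)<0$.
\end{proof}

\begin{prop}\label{prop:count}
Let $S$ be a nonempty set of strings of the same length, with $|S|\le2h^{h-1}$. Then $\kappa(S)\ge2|S|-1$. If equality holds, then $S$ is leftover.
\end{prop}

\begin{proof}
We use induction on the length $i$. For $i=0$ we have $|S|=\kappa(S)=1$. For $i\ge1$, let $S'$ be the set of strings obtained from $S$ by deleting position $i$, and put
\[
C=\{x: x0\in S\text{ and }x1\in S\}.
\]
Then $|S|=|S'|+|C|$ and $|C|\le h^{h-1}$. Form the tree of classes of $C$. If $C=\emptyset$, there are no classes and we set $\Lambda(C)=0$.

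Say that a signature of $S$ \emph{extends} $\gamma$ if it becomes $\gamma$ when its record at position $i$, if any, is deleted. By Claim~\ref{claim:basic}\ref{basic:prefix}, each signature of $S$ extends exactly one signature of $S'$, and each signature $\gamma$ of $S'$ has at least one extension. Let $r(\gamma)$ be the number of internal classes $Y$ with $\gamma\in\chi(F(Y))$. If $r(\gamma)\ge1$, then Claim~\ref{claim:step} shows that the extensions of $\gamma$ include $\gamma$ itself, as well as $\gamma\cup\{\rho(Y,a)\}$ for each such $Y$ and each bit $a$. In every case, then, $\gamma$ has at least $1+2r(\gamma)$ extensions. Summing over $\gamma$, and then using the induction hypothesis and Lemma~\ref{lem:tree}, we get
\begin{equation}\label{eqn:main}
\kappa(S)\ge\kappa(S')+2\Lambda(C)\ge2|S'|-1+2|C|=2|S|-1.
\end{equation}

Suppose that equality holds. Then $S'$ is leftover, every class of depth $1$ is a singleton, and each $\gamma$ has exactly $1+2r(\gamma)$ extensions. The sets $F(Y)$ now contain only pairs $(x,x)$, so every nonempty signature of $S'$ has exactly one extension. Consequently, two edges of $S$ that come from edges of $S'$ have the same color if and only if those edges of $S'$ do. The remaining edges are the pairs $\{x0,x1\}$ with $x\in C$. Such an edge has the color $\{\rho(Y,0)\}$, where $Y=\{x\}$ is its class of depth $h-1$, and this color appears on no other edge of $S$. Giving each leaf $x\in C$ of the binary tree for $S'$ the two children $x0$ and $x1$ shows that $S$ is leftover.
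\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\beta$ as in Claim~\ref{claim:number} and restrict the coloring to any $n$ strings of length $m$. By Proposition~\ref{prop:count} and Claim~\ref{claim:basic}\ref{basic:count}, any $p$ of them span at least $p-1$ colors, and they span at least $p$ colors unless they form a leftover set.
\end{proof}

\section{Odd color classes}\label{sec:odd}

We now repeat the argument modulo $2$. Consider the vector space over $\mathbb F_2$ with one basis vector $[\gamma]$ for each signature $\gamma$. For a set $R$ of ordered pairs, put
\[
\Phi(R)=\sum_{(x,y)\in R}[\chi(x,y)].
\]
The second part of the next proposition is what we want, and the first is needed for the induction.

\begin{prop}\label{prop:odd}
Let $A$, $B$ and $S$ be sets of strings of length $i$.
\begin{enumerate}[label=(\roman*)]
\item\label{odd:close} If $A$ and $B$ are nonempty, $|A\sd B|\le1$ and $|A\cup B|<2^{h+1}$, then $\Phi(A\times B)\ne0$.
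\item\label{odd:clique} If $2\le|S|<2^{h+1}$, then some nonempty signature has coefficient $1$ in $\Phi(S\times S)$.
\end{enumerate}
\end{prop}

For a set $A$ of strings of length $i\ge1$ and a bit $a$, write $A_a=\{x:xa\in A\}$. The following lemma takes the place of Lemma~\ref{lem:tree}.

\begin{lemma}\label{lem:parity}
Suppose that Proposition~\ref{prop:odd}\ref{odd:close} holds for length $i-1$. Let $A,B$ be sets of strings of length $i$, let $a$ be a bit, and put $U=A_a$ and $V=B_{\bar a}$. If $|U\sd V|\le1$ and $1\le|U\cap V|<2^h$, then some signature with a record at position $i$ has coefficient $1$ in $\Phi(A\times B)$.
\end{lemma}

\begin{proof}
Suppose not. Form the tree of classes of $C=U\cup V$, and write $R=U\times V$. Let $Y$ be an internal class. By Claim~\ref{claim:step}, the pairs in $A\times B$ whose signature contains $\rho(Y,a)$ are exactly the pairs $(xa,y\bar a)$ with $(x,y)\in F(Y)\cap R$. Such a pair has signature $\chi(x,y)\cup\{\rho(Y,a)\}$. Our assumption therefore gives
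\begin{equation}\label{eqn:vanish}
\Phi(F(Y)\cap R)=0\qquad\text{for every internal class }Y.
\end{equation}
For a class $X$, put $\psi(X)=\Phi(E(X)\cap R)$. By~\eqref{eqn:partition} and~\eqref{eqn:vanish},
\[
\psi(X)=\Phi\big((U\cap X)\times(V\cap X)\big).
\]
Call $X$ \emph{live} if it meets $U\cap V$. If $X$ is live, then $\psi(X)\ne0$ by Proposition~\ref{prop:odd}\ref{odd:close}, which applies because $|C|\le2^h$. If $X$ is not live, then it consists of the single element of $U\sd V$, so $\psi(X)=0$.

Equation~\eqref{eqn:vanish} says that the vectors $\psi(X)$ sum to zero over the children $X$ of $Y$. Hence no class has exactly one live child. Every live internal class has a live child, and therefore has at least two. The root is live, so there are at least $2^h$ live leaves. This contradicts $|U\cap V|<2^h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
We prove both parts by induction on $i$. For $i=0$, part~\ref{odd:close} holds because $\Phi(A\times B)=[\emptyset]$, and part~\ref{odd:clique} is vacuous.

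Let $i\ge1$, and let $\pi(A)=A_0\sd A_1$ be the set of strings with exactly one extension in $A$. Deleting the record at position $i$ from every signature defines a linear map. By Claim~\ref{claim:basic}\ref{basic:prefix}, this map sends
\begin{equation}\label{eqn:project}
\Phi(A\times B)\ \longmapsto\ \Phi\big(\pi(A)\times\pi(B)\big).
\end{equation}

\medskip\noindent
\emph{Part~\ref{odd:close}:} We have $|\pi(A)\sd\pi(B)|\le1$ and $|\pi(A)\cup\pi(B)|\le|A\cup B|$. If $\pi(A)$ and $\pi(B)$ are both nonempty, then we are done by induction and~\eqref{eqn:project}. If $\pi(A)=\emptyset$, then $A_0=A_1$, and this set has size $|A|/2$, which lies between $1$ and $2^h-1$. Since $|A\sd B|\le1$, there is a bit $a$ with $B_{\bar a}=A_{\bar a}=A_a$, and Lemma~\ref{lem:parity} applies. If $\pi(B)=\emptyset$, we argue in the same way, choosing $a$ with $A_a=B_a=B_{\bar a}$.

\medskip\noindent
\emph{Part~\ref{odd:clique}:} If $|\pi(S)|\ge2$, then by induction some nonempty signature has coefficient $1$ in $\Phi(\pi(S)\times\pi(S))$. By~\eqref{eqn:project}, one of its extensions has coefficient $1$ in $\Phi(S\times S)$. Otherwise $|S_0\sd S_1|\le1$. Since $|S|=2|S_0\cap S_1|+|S_0\sd S_1|$, we get $1\le|S_0\cap S_1|<2^h$, and Lemma~\ref{lem:parity} applies with $A=B=S$ and $a=0$.
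\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $h=\lfloor\log p\rfloor$, so that $h\ge2$ and $p<2^{h+1}$. Choose $\beta$ as in Claim~\ref{claim:number} and restrict the coloring to any $n$ strings of length $m$. In each set of $p$ of them, Proposition~\ref{prop:odd}\ref{odd:clique} gives a nonempty signature that is taken by an odd number of ordered pairs. By Claim~\ref{claim:basic}\ref{basic:flip}, these pairs correspond bijectively to the edges of a single color in that set.
\end{proof}

\section{The limits of the coloring}\label{sec:limits}

We finish by showing that our analysis is exact for Theorem~\ref{thm:odd}, and that it determines the number of scales this coloring needs for Theorem~\ref{thm:main} to within a square.

\begin{prop}\label{prop:limits}
Let $b\ge2$ and $\beta\ge2b$. There is a set $S\subseteq\{0,1\}^m$ of size $b^{h+1}$ that spans at most $(h+1)(3b)^h$ colors. If $b=2$, then every color appears in $S$ an even number of times.
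\end{prop}

\begin{proof}
Let $J_0$ be the last $b$ positions of $[m]$. For $1\le d\le h$, let $J_d$ be the first $b$ positions of the last $d$-block. These intervals are disjoint, they appear in the order $J_h,\dots,J_1,J_0$, and each lies within a $1$-block. Only $J_1$ and $J_0$ share a $1$-block. For $u=(u_0,\dots,u_h)\in[b]^{h+1}$, let $x(u)$ have a $1$ in the $u_j$th position of each $J_j$, and $0$ elsewhere. Let $S$ be the set of these strings.

Consider $x(u)$ and $x(v)$ with $u\ne v$. Put $\sigma_j=u_j$ if $u_j=v_j$. Otherwise let $\sigma_j$ consist of $\min\{u_j,v_j\}$ and the sign of $u_j-v_j$. Each $\sigma_j$ has at most $3b$ possible values. A record can occur only at the first difference within some $J_j$. Its last entry involves only zeros and whole intervals $J_{j'}$ on which the two strings agree. Hence the signature is determined by $\sigma_0,\dots,\sigma_h$.

Let $d\in\{0,\dots,h\}$ be largest such that $u_j=v_j$ for all $1\le j\le d$. If $d=0$, then the strings differ in $J_1$, so there is no record in $J_0$, and the signature does not depend on $u_0$ or $v_0$. If $d\ge1$, then every record outside $J_0$ comes before $J_d$. A record at a position $i\in J_0$ has level $d$, and $W_{d-1}(i)$ is disjoint from $J_d$. Thus the signature does not depend on the common value $u_d=v_d$. In each of these $h+1$ cases $\sigma_d$ is irrelevant, which gives the bound on the number of colors.

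Now let $b=2$. We pair up the edges of $S$ by changing coordinate $d$ of both endpoints if $d\ge1$, and by changing coordinate $0$ of the lexicographically smaller endpoint if $d=0$. This is an involution without fixed points, and it preserves colors.
\end{proof}

The case $b=2$ shows that the bound $|S|<2^{h+1}$ in Proposition~\ref{prop:odd}\ref{odd:clique} is best possible. Taking $b=(h+2)3^h$ gives a set of $p=2^{O(h^2)}$ vertices with fewer than $p-1$ colors. Thus, for large $\beta$, the first size $p$ at which our coloring fails to be a $(p,p-1)$-coloring lies between $2h^{h-1}$ and $2^{O(h^2)}$. An exponent independent of $p$, if one exists, will need a different construction.

\end{document}
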